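\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fy}{\mathfrak y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
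\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\coker}{coker}

\title[On the number of ideals of a regular local ring]
{On the number of ideals of finite index\\ in a regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lustig, the number of ideals of given index in a regular local
ring of dimension two depends only on the size of the residue field. We prove
that this fails in every sufficiently large dimension, for every finite residue
field. For instance, $\Z_p\ps{x_1,\dots,x_d}$ and $\F_p\ps{u,x_1,\dots,x_d}$
have different ideal zeta functions for large $d$. We prove the same for
polynomial rings, so that Segal's formula for the ideal zeta function of $D[x]$,
with $D$ a Dedekind domain, has no analogue in many variables.
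\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $q$ be a power of a prime $p$. For a ring $B$, let $a_n(B)$ be the number of
ideals of index $q^n$ in $B$, and set
\[
\mathsf Z_B(t)=\sum_{n\geq 0}a_n(B)t^n.
\]
Let $R$ be a regular local ring with residue field $\F_q$. If $\dim R=1$, then
$\mathsf Z_R(t)=(1-t)^{-1}$. If $\dim R=2$, Lustig \cite{Lustig} proved in 1955
that
\[
\mathsf Z_R(t)=\prod_{j\geq 1}\bigl(1-q^{j-1}t^j\bigr)^{-1},
\]
whatever the characteristic of $R$. A global counterpart is Segal's formula
\cite{Segal}
\[
\zeta_{D[x]}(s)=\prod_{j\geq 1}\zeta_D(js-j),
\]
where $\zeta_B(s)=\sum_I|B/I|^{-s}$ is the ideal zeta function and $D$ is a
Dedekind domain, not a field, with finitely many ideals of each finite index.

No closed formula is known in higher dimension, but one can still ask:
\emph{does $\mathsf Z_R(t)$ depend only on $q$ and $\dim R$?} Among rings
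containing a field it does, by Cohen's structure theorem. This is the reason why
Hilbert schemes of points on all smooth varieties of a given dimension are
governed by a single punctual series \cite{GLM}. A positive answer in general
would extend this principle to regular arithmetic schemes, and would express
their ideal zeta functions through their Hasse--Weil zeta functions. To our
knowledge, the question had not been decided in any dimension greater than two.

Our first result (see Theorem \ref{thm:main}) says that the answer is negative.

\begin{thm}\label{thmA}
Let $R$ and $R'$ be complete regular local rings of the same dimension, with
residue field $\F_q$. Assume $p\notin\fm_R^2$ and $p\in\fm_{R'}^2$. Then, for
every sufficiently large $n$, one has
\[
a_n\bigl(R\ps{x_1,\dots,x_d}\bigr)\neq a_n\bigl(R'\ps{x_1,\dots,x_d}\bigr)
\]
for all $d\geq 0$, with at most $n-1$ exceptions.
\end{thm}

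Here $R'$ may have characteristic $p$, or be ramified of mixed characteristic.
Thus in large dimension the number of ideals detects ramification.

\smallbreak
The discrepancy survives in the Euler product over the closed points of affine
space. This is our second result, also proved in Theorem \ref{thm:main}.

\begin{thm}\label{thmB}
For $R$ and $R'$ as in Theorem \ref{thmA} and all sufficiently large $d$, one has
\[
\mathsf Z_{R[x_1,\dots,x_d]}(t)\neq \mathsf Z_{R'[x_1,\dots,x_d]}(t).
\]
\end{thm}

Taking $R$ and $R'$ to be discrete valuation rings, we see that for large $d$
the series $\zeta_{D[x_1,\dots,x_d]}$ is not determined by $\zeta_D$.
Concretely, for every $p$ and all large $d$ there is an $n$ such that the number
of ideals of index $p^n$ in $\Z[x_1,\dots,x_d]$ differs from the number of
ideals of index $p^n$ in $\F_p[u,x_1,\dots,x_d]$ containing a power of $u$.

\smallbreak
It is well known that a finite $\F_p$-algebra need not lift modulo $p^2$. The
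difficulty is that $a_n$ counts all quotients of length $n$ at once. These
cannot be classified, and the effect of one obstructed quotient could be
cancelled by the others. We get around this by passing to a finer count, using
the following result (see Theorem \ref{thm:compare}), which needs no regularity
assumption.

\begin{thm}\label{thmC}
Let $R$ and $R'$ be complete Noetherian local rings with residue field $\F_q$.
Assume that
\[
\mathsf Z_{R\ps{x_1,\dots,x_d}}(t)=\mathsf Z_{R'\ps{x_1,\dots,x_d}}(t)
\]
for infinitely many $d$. Then, for all $n$ and $\mu$, the rings $R$ and $R'$
have the same number of ideals of colength $n$ minimally generated by $\mu$
elements.
\end{thm}

In Section \ref{sec:regular} we find a colength for which the ideals with almost
the largest number of generators all lie between $\fm^4$ and $\fm^2$. Among
these ideals obstructions do occur, and at the top they all contribute with the
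same sign. We do not determine the first dimension in which independence fails.
In particular, dimension three remains open (Section \ref{sec:open}).

\smallbreak
All rings are commutative and unital.

\section{Enumerative preliminaries}

In this section we fix notation, and we describe how the number of ideals
depends on the number of variables.

\subsection{Notation}
We write $\F=\F_q$ and $\GL_k=\GL_k(\F)$, and $\binom{n}{k}_q$ is the Gaussian
binomial coefficient. The length and the minimal number of generators of a
module $M$ over a local ring are denoted $\ell(M)$ and $\mu(M)$. The coefficient
of $t^n$ in a series $f$ is $[t^n]f$.

Until the end of Section \ref{sec:generators}, $R$ is any complete Noetherian
local ring with residue field $\F$. We set $R_k=R\ps{x_1,\dots,x_k}$, we denote
its maximal ideal by $\fm_k$, and we put
\[
\fb_k=\fm_RR_k+\fm_k^2.
\]
For $c\geq 0$ we define
\[
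\cI(c,k)=\bigl\{\text{ideals }J\subset \fb_k \text{ of } R_k
\text{ with }\ell(\fb_k/J)=c\bigr\},\qquad N(c,k)=|\cI(c,k)|.
\]
In particular, $\cI(c,0)$ is the set of all ideals of colength $c+1$ in $R$.

\subsection{Fat points}
By a \emph{fat point} we mean a local $R$-algebra $A$ of finite length such that
$R\to A/\fm_A$ is surjective. Morphisms of fat points are $R$-algebra maps. Set
\[
\fb_A=\fm_RA+\fm_A^2,\qquad k(A)=\dim_\F\fm_A/\fb_A,\qquad c(A)=\ell(\fb_A),
\]
so that $\ell(A)=1+k(A)+c(A)$. A surjection $R_d\to A$ is the same as a
$d$-tuple in $\fm_A$ spanning $\fm_A/\fb_A$, and $\Aut A$ acts freely on such
surjections. Hence the number of ideals $J\subset R_d$ with $R_d/J\cong A$ is
\begin{equation}\label{eq:orbit}
\frac{q^{c(A)d}}{|\Aut A|}\prod_{i=0}^{k(A)-1}\bigl(q^d-q^i\bigr).
\end{equation}

The next lemma is a counting version, relative to $R$, of the recursion by
embedding dimension of Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}.

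\begin{lemma}\label{lem:P}
Define a series in $\Q[z]\ps{t}$ by
\begin{equation}\label{eq:P}
\mathsf P(z,t)=1+\sum_{c,k\geq 0}\frac{N(c,k)}{q^{ck}|\GL_k|}\,
z^c\prod_{i=0}^{k-1}\bigl(z-q^i\bigr)\,t^{1+k+c}.
\end{equation}
Then $\mathsf Z_{R_d}(t)=\mathsf P(q^d,t)$ for all $d\geq 0$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:orbit} over the isomorphism classes of fat points with $c(A)=c$
and $k(A)=k$. For $d=k$ this gives
$N(c,k)=q^{ck}|\GL_k|\sum_A|\Aut A|^{-1}$. Substituting into the same sum for
general $d$ gives the $(c,k)$ term of \eqref{eq:P}.
\end{proof}

\subsection{Euler products}
A finite ring is the product of its localisations. Therefore
\begin{equation}\label{eq:Euler}
\mathsf Z_{R[x_1,\dots,x_d]}(t)=\prod_{y}\mathsf Z_{\widehat{\mathcal O}_y}(t),
\end{equation}
where $y$ runs over the closed points of $\mathbb A^d_\F$ and
$\widehat{\mathcal O}_y$ is the completed local ring of $\mathbb A^d_R$ at $y$.
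This is the counting form of the decomposition by support into punctual
contributions used in \cite{GLM,Ricolfi}. It allows one to recover part of the
punctual series from the global one.

\begin{lemma}\label{lem:Euler}
Let $n$ be a prime number, and let $\pi_n(d)$ be the number of closed points of
degree $n$ in $\mathbb A^d_\F$. Then
\[
[t^n]\log\mathsf Z_{R[x_1,\dots,x_d]}(t)=q^d\,[t^n]\log\mathsf P(q^d,t)+\pi_n(d).
\]
\end{lemma}

\begin{proof}
The factor of \eqref{eq:Euler} at a point of degree $e$ is a series in $t^e$
starting with $1+t^e$. So only $e=1$ and $e=n$ contribute to the coefficient of
$t^n$ in the logarithm. At each of the $q^d$ points of degree one, a translation
identifies $\widehat{\mathcal O}_y$ with $R_d$.
\end{proof}

\section{The number of generators}\label{sec:generators}

We now fix the colength in $\fb_k$ and let $k$ grow. Ideals with socles of
different dimensions then contribute at different rates, and so they can be
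counted separately. In this section, implied constants may depend on everything
except $k$.

\subsection{Socles}
For an ideal $I\subset\fb_k$ of finite colength, set
\[
I^+=(I:\fm_k)\cap\fb_k.
\]
Thus $I^+/I$ is the socle of $\fb_k/I$. Let $E(c,s,k)$ be the number of ideals
$I\in\cI(c+s,k)$ with $\ell(I^+/I)=s$. Clearly
\begin{equation}\label{eq:NE}
N(\delta,k)=\sum_{c+s=\delta}E(c,s,k),
\end{equation}
and $E(c,0,k)=0$ for $c>0$. Counting in two ways the pairs $I\subset J$ with
$J\in\cI(c,k)$ and $J/I\cong\F^s$, we find
\begin{equation}\label{eq:pairs}
\sum_{J\in\cI(c,k)}\binom{\mu(J)}{s}_q=\sum_{j=0}^c\binom{s+j}{s}_qE(c-j,s+j,k).
\end{equation}

Let $\iota(j,s)$ be the number of injective linear maps $\F^j\to\F^s$, and define
\begin{equation}\label{eq:G}
G(c,s,k)=\sum_{j=0}^s\iota(j,s)E(c,j,k).
\end{equation}
Equivalently, $G(c,s,k)=\sum_{J\in\cI(c,k)}w_s(J)$, where $w_s(J)$ is the number
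of $R_k$-linear maps $\theta\colon J\to\F^s$ such that $(\ker\theta)^+=J$.

For any $\theta\colon J\to\F^s$ one has $J\subset(\ker\theta)^+\subset J^+$. An
ideal $K$ between $J$ and $J^+$ lies in $(\ker\theta)^+$ exactly when $\theta$
kills $\fm_kK$. M\"obius inversion on the subspaces of $J^+/J$ thus gives
\begin{equation}\label{eq:Moebius}
w_s(J)=\sum_{J\subset K\subset J^+}(-1)^{\ell(K/J)}\,
q^{\binom{\ell(K/J)}{2}}\,q^{s\,\ell(J/\fm_kK)}.
\end{equation}

\subsection{Cores}
For a fat point $A$, put $\soc A=\{a\in\fm_A: a\fm_A=0\}$.

\begin{definition}
A fat point $C$ is a \emph{core} if $\soc C\subset\fb_C$. For $\tau\geq 0$, we
write $C[\tau]=C\oplus\F^\tau$ for the trivial square-zero extension of $C$ by
$\F^\tau$.
\end{definition}

\begin{lemma}\label{lem:core}
Every fat point is isomorphic to $C[\tau]$ for a unique $\tau$ and a core $C$,
unique up to isomorphism. Let $C$ be a core, and set $c=c(C)$, $v=k(C)$ and
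$\sigma=\dim_\F\soc C$. For every $k\geq 0$, the number of $J\in\cI(c,k)$ such
that $R_k/J$ has core $C$ is
\begin{equation}\label{eq:corecount}
\frac{q^{ck-\sigma(k-v)}}{|\Aut C|}\prod_{i=0}^{v-1}\bigl(q^k-q^i\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Given $A$, choose a complement $T$ of $\fb_A\cap\soc A$ in $\soc A$. It embeds
in $\fm_A/\fb_A$. Let $C$ be the subalgebra generated by lifts of a basis of a
complement of $T$ in $\fm_A/\fb_A$. Then $A=C\oplus T$, $\fb_C=\fb_A$ and
$\soc C=\fb_A\cap\soc A$, so $C$ is a core. If $A=C'\oplus T'$ is another such
decomposition with $C'$ a core, then $T'$ is also a complement of
$\fb_A\cap\soc A$ in $\soc A$. Hence $A=C\oplus T'$, and
$C\cong A/T'\cong C'$.

An automorphism of $C\oplus T$ maps $T$ into the socle. It is therefore given by
an endomorphism of $C$, an $R$-derivation $C\to T$, and linear maps
$T\to\soc C$ and $T\to T$. Conversely, any such data define an endomorphism.
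Since $\soc C\subset\fb_C$, its action on $\fm_A/\fb_A$ is block triangular, so
it is invertible exactly when the first and last maps are. It follows that
\[
|\Aut C[\tau]|=|\Aut C|\cdot|\GL_\tau|\cdot q^{\tau(v+\sigma)}.
\]
For $k\geq v$, apply \eqref{eq:orbit} with $d=k$ and $A=C[k-v]$, and use
\[
|\GL_k|=q^{v(k-v)}|\GL_{k-v}|\prod_{i=0}^{v-1}\bigl(q^k-q^i\bigr).
\]
For $k<v$ there are no such ideals, and \eqref{eq:corecount} vanishes.
\end{proof}

It is essential that the next formula is exact for all $k$, including small
values.

\begin{prop}\label{prop:exact}
For all $c,s\geq 0$ there is a Laurent polynomial $F_{c,s}\in\Q[z,z^{-1}]$ such
that
\[
G(c,s,k)=q^{s\binom{k+1}{2}}F_{c,s}(q^k)\qquad\text{for all }k\geq 0.
\]
In particular,
\begin{equation}\label{eq:growth}
E(c,s,k)\leq q^{sk^2/2+O(k)},\qquad N(\delta,k)\leq q^{\delta k^2/2+O(k)}.
\end{equation}
\end{prop}

\begin{proof}
We first bound the cores that contribute. Assume $w_s(J)\neq 0$, and let
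$A=R_k/J$ have core $C$. Then $J=I^+$ for some $I$ with $\ell(\fb_k/I)\leq c+s$.
Let $\mathfrak a$ be the ideal of elements of $\fm_k$ that kill $\fb_k/I$. Since
$\fm_k/\mathfrak a$ embeds in $(\fb_k/I)^{\oplus(c+s)}$, it has length at most
$(c+s)^2$. As $\fm_k^2\subset\fb_k$, we have $\mathfrak a\fm_k\subset I^+=J$, so
$\mathfrak a$ maps into $\soc A$. Hence
\[
k(C)=\dim_\F\fm_A/(\fb_A+\soc A)\leq(c+s)^2.
\]
There are finitely many cores with $c(C)=c$ satisfying this bound, and
\eqref{eq:corecount} is a Laurent polynomial in $q^k$. It remains to compute
$w_s(J)$ for a fixed core $C$ and $k\geq v=k(C)$.

Two ideals in $\cI(c,k)$ with isomorphic quotients differ by an $R$-automorphism
of $R_k$, so we may choose $J$ conveniently. Write $C=R_v/J_0$, and set
$\tau=k-v$ and $\fy=(x_{v+1},\dots,x_k)$. With respect to the decomposition
$R_k=R_v\oplus\fy$, take
\[
J=J_0\oplus\fy\fm_k,\qquad\text{so that}\qquad J^+=J_0^+\oplus\fy\fm_k.
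\]
The ideals in \eqref{eq:Moebius} are $K=K_0\oplus\fy\fm_k$ with
$J_0\subset K_0\subset J_0^+$. For these,
$\fm_kK=\fm_vK_0\oplus(\fy K_0+\fy\fm_k^2)$, and therefore
\[
\ell(J/\fm_kK)=\ell(J_0/\fm_vK_0)
+\tau\,\ell\bigl(\fm_v/(K_0+\fm_v^2)\bigr)+\binom{\tau+1}{2}.
\]
Since $\binom{\tau+1}{2}=\binom{k+1}{2}-vk+\binom{v}{2}$, formula
\eqref{eq:Moebius} shows that $w_s(J)$ is $q^{s\binom{k+1}{2}}$ times a Laurent
polynomial in $q^k$. This proves the first claim. The bounds \eqref{eq:growth}
follow from \eqref{eq:G} and \eqref{eq:NE}.
\end{proof}

\subsection{Comparing two rings}
Let $R'$ be a second complete Noetherian local ring with residue field $\F$. We
mark the objects attached to $R'$ with a prime, and we write $\Delta$ for the
value at $R$ minus the value at $R'$. Consider the following condition.
\begin{equation}\label{eq:H}
\text{For some $(c,k)$, the function $\mu$ has different distributions on
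$\cI(c,k)$ and $\cI'(c,k)$.}
\end{equation}
Here the distribution records how many times each value is taken.

\begin{prop}\label{prop:asymptotic}
Assume \eqref{eq:H}, and let $c$ be the least integer occurring in it.
\begin{enumerate}
\item If $\delta\leq c$, then $\Delta N(\delta,k)=0$ for all $k$.
\item For each $s\geq 1$ there is a Laurent polynomial $F_s$ such that
\[
\Bigl|\Delta N(c+s,k)-q^{s\binom{k+1}{2}}F_s(q^k)\Bigr|\leq q^{(s-1)k^2/2+O(k)}.
\]
Moreover, $F_s\neq 0$ for all large $s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:pairs} and induction on $c'$, we have $\Delta E(c',j,k)=0$ for all
$c'<c$ and all $j$ and $k$. Together with \eqref{eq:NE} and $N(0,k)=1$, this
gives (1). It also gives
\[
\Delta N(c+s,k)=\Delta E(c,s,k)+\sum_{j<s}\Delta E(c+s-j,j,k).
\]
On the other hand, by \eqref{eq:G},
\[
|\GL_s|\cdot\Delta E(c,s,k)=\Delta G(c,s,k)-\sum_{j<s}\iota(j,s)\Delta E(c,j,k).
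\]
By \eqref{eq:growth}, both sums over $j<s$ are bounded by
$q^{(s-1)k^2/2+O(k)}$. So the estimate in (2) holds with
$F_s=\Delta F_{c,s}/|\GL_s|$.

Finally, \eqref{eq:pairs} now reads
$\Delta E(c,j,k)=\Delta\sum_J\binom{\mu(J)}{j}_q$. Sorting the linear maps
$\F^\mu\to\F^s$ by rank gives $\sum_j\iota(j,s)\binom{\mu}{j}_q=q^{s\mu}$. Hence
\[
\Delta G(c,s,k)=\Delta\sum_{J\in\cI(c,k)}q^{s\mu(J)}.
\]
For $k$ as in \eqref{eq:H}, the right hand side is a nonzero polynomial in
$q^s$, so it is nonzero for large $s$. As Proposition \ref{prop:exact} applies
to this value of $k$, we get $\Delta F_{c,s}\neq 0$.
\end{proof}

\begin{theorem}\label{thm:compare}
Assume \eqref{eq:H}. Then, for all sufficiently large $n$, both
\[
[t^n]\Delta\mathsf P(z,t)\qquad\text{and}\qquad[t^n]\Delta\log\mathsf P(z,t)
\]
are nonzero polynomials in $z$. The first has degree at most $n-1$.
\end{theorem}

\begin{proof}
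Let $c$ be as in Proposition \ref{prop:asymptotic}, and fix $s\geq 2$ with
$F_s\neq 0$. Then $\Delta N(c+s,k)\neq 0$ for all large $k$. The polynomials
$z^{\delta}\prod_{i<k}(z-q^i)$ with $\delta+k=n-1$ have degree $n-1$. They are
linearly independent, because they vanish to different orders at $z=0$. By
\eqref{eq:P}, this proves the claims about $\Delta\mathsf P$.

We turn to the logarithm. For $h\geq 0$, let $\cG_h$ be the set of real power
series $\sum f_nt^n$ such that $|f_n|\leq M^{n+1}q^{hn^2/2}$ for some $M$. These
sets form an increasing chain of rings, and $\cG_0$ is the ring of convergent
series. Expand
\[
\mathsf P(z,t)=\sum_{j\geq 0}P_j(t)z^j.
\]
Only the numbers $N(\delta,k)$ with $\delta\leq j$ contribute to $P_j$. The
coefficients of $\prod_{i<k}(z-q^i)$ are bounded by $2^kq^{\binom k2}$, and
$q^{-k^2}|\GL_k|$ tends to a positive limit. Hence \eqref{eq:growth} gives
$P_0\in\cG_0$ and $P_j\in\cG_{j-1}$ for $j\geq 1$, and likewise for $R'$. As
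$P_0(0)=1$, also $1/P_0\in\cG_0$. In the same way, Proposition
\ref{prop:asymptotic} gives
\[
\Delta P_j=0\ \ (j\leq c),\qquad
\Delta P_{c+i}\in\cG_{i-1}\ \ (i\geq 1),\qquad
\Delta P_{c+s}-g\in\cG_{s-2},
\]
where
\[
g=\sum_ng_nt^n=\sum_{k\geq 0}
\frac{(-1)^kq^{\binom k2+s\binom{k+1}{2}}F_s(q^k)}{q^{(c+s)k}|\GL_k|}\,
t^{1+k+c+s}.
\]

Now write $\Delta\log\mathsf P=\log(1+\Delta\mathsf P/\mathsf P')$. The
coefficient of $z^{c+s}$ in this series is $\Delta P_{c+s}/P_0$ plus a
polynomial in $1/P_0$ and in the series $\Delta P_{c+i}$ and $P'_i$ with
$1\leq i<s$. It therefore differs from $g/P_0$ by an element of $\cG_{s-2}$.

Since $F_s\neq 0$, we have $|g_n|\sim\gamma\,q^{(s-1)n^2/2+\beta n}$ for some
constants $\gamma>0$ and $\beta$. So there is a constant $M$ such that, for $n$
large and $1\leq i\leq n$,
\[
\bigl|g_{n-i}\cdot[t^i](1/P_0)\bigr|\leq\bigl(Mq^{-n/2}\bigr)^i|g_n|.
\]
Summing over $i$ yields $[t^n](g/P_0)\sim g_n$. This dominates the coefficients
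of any element of $\cG_{s-2}$. We conclude that the coefficient of $z^{c+s}t^n$
in $\Delta\log\mathsf P$ is nonzero for all large $n$.
\end{proof}

Theorem \ref{thmC} follows. Indeed, by Lemma \ref{lem:P} its hypothesis forces
$\Delta\mathsf P=0$. So \eqref{eq:H} fails, and the case $k=0$ is the desired
conclusion.

\section{Calculations: regular local rings}\label{sec:regular}

In this section we verify \eqref{eq:H} for the rings in Theorem \ref{thmA}. Let
$(R,\fm)$ be a complete regular local ring of dimension $m$ with residue field
$\F$. A choice of regular parameters identifies $\gr R$ with
\[
S=\F[X_1,\dots,X_m].
\]
Let $\varpi\in S_1=\fm/\fm^2$ be the class of $p$. If $\varpi\neq 0$, we choose
the parameters so that $\varpi=X_m$. An ideal $J\subset R$ of finite colength
has an ideal of initial forms $\gr J\subset S$ of the same colength, and
$\mu(J)\leq\mu(\gr J)$.

\subsection{Two-step ideals}
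A homogeneous ideal $I\subset S$ will be called \emph{two-step} if
$S_+^4\subset I\subset S_+^2$. For such an ideal, set
\[
Z=\ker(S_1\otimes I_2\to I_3),\qquad Q=S_4/S_1I_3,
\]
and define a linear map
\[
L\colon\Hom(I_2,S_3/I_3)\to\Hom(Z,Q),\qquad
L(\varphi)\Bigl(\sum_j l_j\otimes f_j\Bigr)=\sum_j l_j\varphi(f_j).
\]
These data depend on $I$, but not on $R$.

\begin{lemma}\label{lem:lifts}
The ideals $J\subset R$ with $\gr J=I$ form a nonempty torsor under
$\Hom(I_2,S_3/I_3)$. To each of them one can attach $\omega_J\in\Hom(Z,Q)$ in
such a way that
\[
\omega_{J+\varphi}=\omega_J+L(\varphi),\qquad\mu(J)=\mu(I)-\rk\omega_J.
\]
\end{lemma}

\begin{proof}
Let $D\subset\fm^2$ be the preimage of $I_2$, and let $B\subset\fm^3$ be the
preimage of $I_3$. Then $\fm D\subset B$, and there are exact sequences of
$\F$-vector spaces
\[
0\to S_3/I_3\to D/B\to I_2\to 0,\qquad 0\to Q\to B/\fm B\to I_3\to 0.
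\]
If $\gr J=I$, then $\fm^4\subset J$ by Nakayama's lemma. So $\gr J=I$ means that
$J\cap\fm^3=B$ and $J+\fm^3=D$. Such ideals correspond to the linear sections
$\eta\colon I_2\to D/B$ of the first sequence, which proves the first claim.

Since $\fm^2D\subset\fm B$, multiplication induces a linear map
$S_1\otimes D/B\to B/\fm B$. Composing with $1\otimes\eta$, we obtain a map
\[
S_1\otimes I_2\to B/\fm B
\]
which has image $\fm J/\fm B$ and lifts the multiplication
$S_1\otimes I_2\to I_3$. Let $\omega_J\colon Z\to Q$ be its restriction to $Z$.
Replacing $\eta$ by $\eta+\varphi$ adds $L(\varphi)$ to $\omega_J$. Finally,
\begin{align*}
\mu(J)&=\ell(J/B)+\ell(B/\fm B)-\ell(\fm J/\fm B)\\
&=\dim I_2+\dim I_3+\dim Q-\dim S_1I_2-\rk\omega_J\\
&=\mu(I)-\rk\omega_J.\qedhere
\end{align*}
\end{proof}

We let $\ob_R(I)\in\coker L$ be the common class of the maps $\omega_J$. It can
be computed as follows. Let $W$ be the ring of Witt vectors of $\F$. As $R$ is
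complete, it is a $W$-algebra. Choose a basis $f_j$ of $I_2$ and lift it to
quadratic forms $\tilde f_j$ over $W$. Evaluating these at the regular
parameters defines a section $\eta$, hence an ideal $J$. Given
$\xi=\sum_jl_j\otimes f_j\in Z$, lift the $l_j$ to linear forms $\tilde l_j$
over $W$. Then $\sum_j\tilde l_j\tilde f_j=p\tilde h$ for a cubic form
$\tilde h$ over $W$, with reduction $h\in S_3$, and
\begin{equation}\label{eq:omega}
\omega_J(\xi)=\varpi h\in Q.
\end{equation}
In particular,
\begin{equation}\label{eq:unobstructed}
\text{if $p\in\fm^2$, then $\ob_R(I)=0$ for every two-step ideal $I$.}
\end{equation}

\subsection{An obstructed ideal}
Let $U\subset S_1$ be the span of $X_1,X_2,X_3$. Let $\Pi$ be the set of nonzero
proper subspaces of $U$ defined over $\F_p$. We view its elements as the points
and lines of $\mathbb P^2(\F_p)$. Set $W_2=W/p^2W$. The next lemma is the
classical von Staudt construction of addition. Achinger and Zdanowicz \cite{AZ}
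used the same rigidity to produce non-liftable varieties.

\begin{lemma}\label{lem:Staudt}
The subspaces $V\in\Pi$ cannot be lifted to free direct summands
$\widehat V\subset W_2^3$ in a way that preserves all inclusions.
\end{lemma}

\begin{proof}
Suppose they can. Then the lifts of any three collinear points have zero
determinant. After a change of basis, the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$
and $(1:1:1)$ lift to the points with the same coordinates. Collinearity with
the first two shows that, for $i,j\in\F_p$, the point $(i:j:1)$ lifts to
$(\alpha_i:\beta_j:1)$, where $\alpha_i$ depends only on $i$ and $\beta_j$ only
on $j$. We have $\alpha_0=\beta_0=0$ and $\alpha_1=\beta_1=1$.

The point $(1:1:0)$ is collinear with the first two of our four points, and also
with the last two, so it lifts to $(1:1:0)$. It is moreover collinear with
$(i:0:1)$ and $(i+1:1:1)$, whence $\alpha_{i+1}-\alpha_i=1$. Summing over
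$i\in\F_p$ gives $p=0$ in $W_2$, a contradiction.
\end{proof}

Set $v=3+|\Pi|$ and assume $m>v$. Rename the variables $X_4,\dots,X_v$ as $Y_V$,
for $V\in\Pi$, and define a two-step ideal by
\[
I^\circ_2=\bigoplus_{V\in\Pi}V\cdot Y_V,\qquad I^\circ=(I^\circ_2)+S_+^4.
\]

\begin{prop}\label{prop:obstructed}
If $p\notin\fm^2$, then $\ob_R(I^\circ)\neq 0$.
\end{prop}

\begin{proof}
Choose a basis $l_{V,i}$ of each $V\in\Pi$, with lifts $\tilde l_{V,i}\in W^3$.
We omit the index $i$ when $V$ is a point. Let $J$ be the ideal defined by the
lifts $\tilde l_{V,i}Y_V$, and suppose that $\omega_J+L(\varphi)=0$ for some
$\varphi$.

Grade $S$ by the total degree in $X_1,X_2,X_3$ and by the degree in each of the
other variables. The ideal $(I_2^\circ)$ is homogeneous for this grading. Choose
$u_{V,i}\in U$ such that $X_mu_{V,i}Y_V$ represents the component of
$\varphi(l_{V,i}Y_V)$ in the multidegree of $X_mX_1Y_V$.

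Let $P\subset V$ be a point and a line. Write $l_P=\sum_i\gamma_il_{V,i}$, lift
$\gamma_i$ to $\tilde\gamma_i\in W$, and define $\tilde w\in W^3$, with
reduction $w\in U$, by
\[
\tilde l_P-\sum_i\tilde\gamma_i\tilde l_{V,i}=p\tilde w.
\]
Consider the syzygy
\[
\xi=Y_V\otimes l_PY_P-\sum_i\gamma_iY_P\otimes l_{V,i}Y_V\in Z.
\]
By \eqref{eq:omega}, we have $\omega_J(\xi)=X_mwY_PY_V$. The component of
$Q=S_4/S_2I_2^\circ$ in the multidegree of $X_mX_1Y_PY_V$ is $U/(P+V)=U/V$. In
this component, the equation $(\omega_J+L(\varphi))(\xi)=0$ reads
\begin{equation}\label{eq:incidence}
w+u_P-\sum_i\gamma_iu_{V,i}\in V.
\end{equation}

For every $V\in\Pi$, let $\widehat V\subset W_2^3$ be spanned by the vectors
$\hat l_{V,i}=\tilde l_{V,i}+pu_{V,i}$. For $P\subset V$ as above,
\eqref{eq:incidence} says that
$\hat l_P-\sum_i\tilde\gamma_i\hat l_{V,i}$ lies in $p\widehat V$. Thus
$\widehat P\subset\widehat V$, contradicting Lemma \ref{lem:Staudt}.
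\end{proof}

\subsection{Ideals with many generators}
We now let $m$ grow. In this subsection, implied constants depend only on $p$.

Let $a=\dim I_2^\circ$, and let $r$ be the dimension of the space $Z$ of linear
syzygies of $I_2^\circ$. Neither depends on $m$, because $I_2^\circ$ involves
only the first $v$ variables. We have $\dim I_3^\circ=am-r$. Sorting by the
degree in the last $m-v$ variables, we find
\[
\dim S_2I_2^\circ=a\binom{m-v+1}{2}+(av-r)(m-v)+O(1).
\]
Therefore $I^\circ$ has colength $\binom{m+3}{3}-b$, where $b=a+am-r$, and
\begin{equation}\label{eq:deficit}
\dim S_4-\mu(I^\circ)=a\binom{m+1}{2}-rm+O(1).
\end{equation}

\begin{prop}\label{prop:extremal}
Let $m$ be sufficiently large. If a homogeneous ideal $I\subset S$ has the same
colength as $I^\circ$ and $\mu(I)\geq\mu(I^\circ)$, then $I$ is two-step.
\end{prop}

\begin{proof}
By Macaulay's theorem \cite[Section 4.2]{BH}, there is a lexsegment ideal with
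the same Hilbert function as $I$, and it has at least as many minimal generators
as $I$. Being two-step is a property of the Hilbert function. So we may assume
that $I$ is a lexsegment ideal, for the order $X_1>\dots>X_m$. Monomials outside
$I$ are called standard.

\smallbreak
\emph{Step 1: a formula for $\mu(I)$.}
For a monomial $u$, let $\max u$ be the largest index of a variable dividing
$u$, with $\max 1=1$. Define its weight to be $\operatorname{wt}(u)=m-\max u$.
As $I$ is a lexsegment ideal, a monomial $u'\neq 1$ is either standard or a
minimal generator exactly when $u'/X_{\max u'}$ is standard. Each $u$ has the
form $u'/X_{\max u'}$ for exactly $\operatorname{wt}(u)+1$ monomials $u'$. Hence
\[
\mu(I)=1+\sum_{u\notin I}\operatorname{wt}(u).
\]
Comparing with the same formula for $S_+^4$, we obtain
\begin{equation}\label{eq:lossgain}
\dim S_4-\mu(I)=\Lambda-\Gamma.
\end{equation}
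Here $\Lambda$ is the total weight of the monomials in $I$ of degree at most
$3$, and $\Gamma$ is the total weight of the standard monomials of degree at
least $4$. Let $h$ be the number of the latter, and set $\nu_i=\dim I_i$. The
condition on the colength reads
\[
\nu_1+\nu_2+\nu_3=b+h.
\]
We must show that $\nu_1=h=0$.

\smallbreak
\emph{Step 2: rough bounds.}
If $u$ is standard of degree $i\geq 4$, then so is every monomial of degree $i$
in $X_{\max u},\dots,X_m$. Thus
$h\geq\binom{\operatorname{wt}(u)+4}{4}\geq\operatorname{wt}(u)^4/24$, and
\begin{equation}\label{eq:gain}
\Gamma\leq 3h^{5/4}.
\end{equation}
As $h\leq\binom{m+3}{3}$, this gives $\Gamma=O(hm^{3/4})$.

Let $\lambda(j)$ be the total weight of the first $j$ cubic monomials in
decreasing lexicographic order. Multiplication by $X_1$ preserves weights and
initial segments, so
\[
\Lambda=\lambda(\nu_1)+\lambda(\nu_2)+\lambda(\nu_3).
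\]
The substitution $X_i\mapsto X_{\lceil i/2\rceil}$ maps any initial segment of
cubic monomials into itself. It is at most $8$ to $1$, and its values have
weight at least $\lfloor m/2\rfloor$. Hence $\lambda(j)\geq jm/20$ for
$m\geq 5$, and so $\Lambda\geq hm/20$.

By \eqref{eq:deficit}, \eqref{eq:lossgain} and the hypothesis,
$\Lambda-\Gamma\leq O(m^2)$. It follows that $h=O(m)$, and so $\nu_3=O(m)$. This
forces $\nu_1=0$, since otherwise $\nu_3\geq\binom{m+1}{2}$. A cubic monomial
has at most three quadratic divisors, so $\nu_3\geq m\nu_2/3$. Thus
$\nu_2=O(1)$, and
\[
\lambda(\nu_2)=\nu_2m+O(1).
\]

\smallbreak
\emph{Step 3: the vanishing of $h$.}
Suppose $h\geq 1$, and set $h'=\min(h,\lfloor\sqrt m\rfloor)$. The list of cubic
monomials begins with the blocks
\[
X_1X_jX_j,\ X_1X_jX_{j+1},\ \dots,\ X_1X_jX_m\qquad(j=1,2,\dots,m),
\]
and the weights in the $j$-th block are $m-j,\dots,1,0$. The first $a$ blocks
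contain $\rho=am-\binom a2$ monomials, and
\[
\lambda(\rho)=\sum_{j=1}^a\binom{m-j+1}{2}
=a\binom{m+1}{2}-\binom{a+1}{2}m+O(1).
\]
We have $\nu_3=\rho+y_0+h$, where $y_0=\binom{a+1}{2}-r-\nu_2=O(1)$. Put
$y=y_0+h'$, so that $y=O(h')$ and $\nu_3\geq\rho+y$. We claim that
\[
\lambda(\rho+y)\geq\lambda(\rho)+ym-O(h'^2).
\]
If $y<0$, this holds because all weights are at most $m$. If $y\geq 0$, it holds
because the first $y$ weights in block $a+1$ are at least $m-a-y$. Adding up, we
find
\[
\Lambda\geq\lambda(\nu_2)+\lambda(\rho+y)
\geq a\binom{m+1}{2}-rm+h'm-O(h'^2).
\]
On the other hand, \eqref{eq:gain} gives $\Gamma=O(h'm^{3/4})$. This is clear if
$h=h'$, and otherwise it follows from $h=O(m)$. By \eqref{eq:deficit} and
\eqref{eq:lossgain}, we conclude that
\[
\mu(I^\circ)-\mu(I)\geq h'\bigl(m-O(m^{3/4})\bigr)>0,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of the main results}
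We can now exhibit a count in which nothing cancels.

\begin{theorem}\label{thm:fewer}
Let $R$ and $R'$ be complete regular local rings of dimension $m$ with residue
field $\F$, such that $p\notin\fm_R^2$ and $p\in\fm_{R'}^2$. If $m$ is large
enough in terms of $p$, there are integers $n$ and $\mu_0$ with the following
properties. In both rings, every ideal $J$ of colength $n$ with $\mu(J)=\mu_0$
lies in the square of the maximal ideal. Moreover, $R$ has strictly fewer such
ideals than $R'$.
\end{theorem}

\begin{proof}
Identify both $\gr R$ and $\gr R'$ with $S$. Let $n$ be the colength of
$I^\circ$. Let $\mu_0$ be the largest value of $\mu(I)$ over the two-step ideals
$I$ of colength $n$ with $\ob_R(I)\neq 0$. By Proposition
\ref{prop:obstructed}, this is well defined and $\mu_0\geq\mu(I^\circ)$.

Let $J$ be an ideal of $R$ or of $R'$, of colength $n$, with $\mu(J)=\mu_0$.
Then $\mu(\gr J)\geq\mu_0$, so $\gr J$ is two-step by Proposition
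\ref{prop:extremal}. This proves the first claim. To prove the second, we sort
the ideals $J$ by $I=\gr J$ and apply Lemma \ref{lem:lifts}. Recall from
\eqref{eq:unobstructed} that $\ob_{R'}(I)=0$ for all $I$.
\begin{itemize}
\item If $\ob_R(I)=0$, then in either ring the number of ideals $J$ equals the
number of $\varphi$ with $\rk L(\varphi)=\mu(I)-\mu_0$.
\item If $\ob_R(I)\neq 0$ and $\mu(I)<\mu_0$, neither ring has such an ideal.
\item If $\ob_R(I)\neq 0$ and $\mu(I)=\mu_0$, we are counting the $J$ with
$\omega_J=0$. There are none in $R$, and there are $|\ker L|\geq 1$ in $R'$.
\end{itemize}
By the definition of $\mu_0$, these cases are exhaustive and the last one occurs.
\end{proof}

The following statement contains Theorems \ref{thmA} and \ref{thmB}.

\begin{theorem}\label{thm:main}
Let $R$ and $R'$ be complete regular local rings of the same dimension, with
residue field $\F$, such that $p\notin\fm_R^2$ and $p\in\fm_{R'}^2$.
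\begin{enumerate}
\item For each large $n$, the equality $a_n(R_d)=a_n(R'_d)$ holds for at most
$n-1$ values of $d$.
\item The equality
$\mathsf Z_{R[x_1,\dots,x_d]}=\mathsf Z_{R'[x_1,\dots,x_d]}$ holds for only
finitely many $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
For large $k$, Theorem \ref{thm:fewer} applies to $R_k$ and $R'_k$. The ideals
counted there lie in $\fm_k^2\subset\fb_k$, and likewise for $R'_k$. So
\eqref{eq:H} holds, and we may use Theorem \ref{thm:compare}. Part (1) then
follows from Lemma \ref{lem:P}. For (2), choose a prime $n$ such that
$f(z)=[t^n]\Delta\log\mathsf P(z,t)$ is a nonzero polynomial. By Lemma
\ref{lem:Euler}, equality of the two series forces $f(q^d)=0$.
\end{proof}

\begin{corollary}
In every sufficiently large dimension there are two regular integral schemes,
flat and of finite type over $\Z$, with the same Hasse--Weil zeta function but
with different numbers of finite closed subschemes of some given order.
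\end{corollary}

\begin{proof}
The scheme $Y=\Spec\Z[u,w,x_1,\dots,x_d]/(uw-p)$ is regular, integral and flat
over $\Z$. Let $y$ and $y'$ be its $\F_p$-points with $w=x_1=\dots=x_d=0$ and
with $u=1$ and $u=0$, respectively. Then $Y\setminus\{y\}$ and
$Y\setminus\{y'\}$ have the same Hasse--Weil zeta function. The completed local
rings at $y$ and $y'$ are $R_d$ and $R'_d$, where
\[
R=\Z_p\ps{u-1},\qquad R'=\Z_p\ps{u,w}/(uw-p).
\]
Decomposing by support as in \eqref{eq:Euler}, the series counting subschemes of
$p$-power order in the two schemes have ratio
$\mathsf Z_{R'_d}/\mathsf Z_{R_d}$. By Theorem \ref{thm:main}, this ratio is not
$1$ for large $d$.
\end{proof}

\subsection{Related work on finite algebras}
Zero-dimensional schemes that fail to lift have been studied by Langer
\cite{Langer} and by Jelisiejew \cite{Jelisiejew}, who showed that some do not
lift to characteristic zero at all. These results concern individual points of
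the Hilbert scheme, and do not by themselves compare total counts.

Several of our tools have antecedents over a field. The first assertion of Lemma
\ref{lem:lifts} is known in that setting, see \cite[Section 3]{DJNT}, and the
term ``two-step'' is borrowed from \cite{GGGL}. The largest number of generators
of an ideal of given colength was determined by Elias, Robbiano and Valla
\cite{ERV}; Proposition \ref{prop:extremal} concerns the ideals that come close
to it. The factor $q^{s\binom{k+1}{2}}$ in Proposition \ref{prop:exact} reflects
the familiar count of algebras by systems of quadratic forms, as in
\cite{Poonen}.

\section{A low-dimensional open problem}\label{sec:open}

Let $m(q)$ be the least dimension in which there are two regular local rings
$R$ and $R'$ with residue field $\F_q$ and $\mathsf Z_R\neq\mathsf Z_{R'}$.
Lustig's formula and Theorem \ref{thmA} give
\[
3\leq m(q)<\infty.
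\]
Our argument enlarges the dimension twice, in Proposition \ref{prop:extremal}
and in Theorem \ref{thm:compare}, so it says nothing about threefolds. It also
does not separate ramified rings from those of characteristic $p$, since both
satisfy \eqref{eq:unobstructed}.

\begin{question}
Do $\Z_p\ps{x,y}$ and $\F_p\ps{u,x,y}$ have the same number of ideals of each
finite index? Is a complete discrete valuation ring $R$ with residue field
$\F_q$ determined by the series $\mathsf Z_{R\ps{x_1,\dots,x_d}}(t)$, for
$d\geq 0$?
\end{question}

\end{document}
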